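\documentclass[11pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[itemize,1]{label={--\,},leftmargin=*}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\Zp}{\overline{\Z}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\WD}{\mathrm{WD}}
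\newcommand{\dR}{\mathrm{dR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pst}{\mathrm{pst}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spm}{Spm}

\title{A short proof of the $p$-adic rigidity of supercuspidal eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Conti's theorem that every $p$-adic family of $p$-supercuspidal eigenforms has complex multiplication, and we remove its assumptions on the residual representation. Interpolating a Frobenius eigenvalue bounds the weights of the supercuspidal members of a family, and a local argument based on work of Berger and Colmez then bounds their levels. So they are finite in number: with the original definition, there is no $p$-supercuspidal family at all. In a separate section, relying on results of X.~Zhang, we also prove the theorem for a normalized definition under which supercuspidal CM families do exist.
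\end{abstract}

\maketitle

\section*{Introduction}

Fix an odd prime $p$ and an integer $N\ge1$ not divisible by $p$. By an eigenform we mean a cuspidal Hecke eigenform of weight $k\ge1$ and level $\Gamma_1(Np^r)$ for some $r$. We write $\rho_f$ for the $p$-adic Galois representation of an eigenform $f$, and $t_f$ for its trace.

The theories of Hida and Coleman deform eigenforms with non-zero $U_p$-eigenvalue. Much less is known in infinite slope. Such eigensystems do not fill punctures of the eigencurve, by Diao and Liu \cite{DL}, although some of them are limits of finite slope eigensystems, by Coleman and Stein \cite{CoSt}. Twists of finite slope forms can be deformed by twisting a Hida or Coleman family. The remaining forms are the \emph{$p$-supercuspidal} ones, whose automorphic representation is supercuspidal at $p$. In order to study them, Conti introduced the following notions.

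\begin{introdef}[{\cite[Definition 1 and Section 6]{Con}}]\label{deffam}
A \emph{family} is a sequence $(f_i,\varphi_i)_{i\in\N}$ of pairwise distinct eigenforms $f_i$, each with an admissible eigenvalue $\varphi_i$ of Frobenius on $D_\pst(\rho_{f_i}\vert_{G_{\Q_p}})$, such that:
\begin{itemize}
\item the Hecke eigenvalues $a_\ell(f_i)$ converge in $\C_p$, uniformly in the prime $\ell\nmid Np$;
\item the $\varphi_i$ converge in $\C_p^\times$.
\end{itemize}
An \emph{affinoid family} is given by an integral affinoid $U$ of positive dimension over a $p$-adic field, a continuous pseudorepresentation $t_U\colon G_{\Q,Np}\to\cO^\circ_U(U)$, a unit $\Phi\in\cO_U(U)^\times$ and a Zariski-dense set $S\subset U(\C_p)$, such that:
\begin{itemize}
\item at each $x\in S$, $t_U$ specializes to $t_{f_x}$ for an eigenform $f_x$, and $\Phi$ to an admissible Frobenius eigenvalue of $f_x$;
\item the map that $t_U$ induces from $U$ to the rigid pseudodeformation space is finite onto its image.
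\end{itemize}
We call the $f_i$, or the $f_x$ for $x\in S$, the \emph{members} of the (affinoid) family.
\end{introdef}

Admissibility is a condition involving the monodromy operator, which we never use. We have omitted from the data the Hecke eigensystem $T_\ell\mapsto t_U(\Frob_\ell)$, since $t_U$ determines it.

The main result of \cite{Con} (Theorems 2 and 9.1 there) states that \emph{every $p$-supercuspidal (affinoid) family is a CM family}, finitely many exceptions being allowed in the case of a sequence. It assumes that $p>3$, that the residual representation is not induced from $\Q(\sqrt p)$, and a further condition if $p=5$. Its proof, the only one we know of, maps the family to a Hilbert eigenvariety by base change, interpolates triangulations \cite{KPX}, applies the classification of potentially trianguline representations \cite{BCh}, and ends with an extension of \cite{BGV} that requires an $R=T$ theorem and the modularity theorem of \cite{PS}. We prove a stronger statement without any of these tools.

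\begin{introthm}[cf. Theorem \ref{main}]\label{intromain}
An (affinoid) family has only finitely many $p$-supercuspidal members. In particular there is no $p$-supercuspidal (affinoid) family, and Conti's theorem holds for every odd $p$ and every residual representation.
\end{introthm}

The proof has two steps. By Schur's lemma, both Frobenius slopes of a $p$-supercuspidal form of weight $k$ equal $(k-1)/2$. The valuation of the interpolated eigenvalue is bounded, so the weight is bounded as well. It remains to bound the level, on which Definition \ref{deffam} puts no restriction at $p$. This is done by the next result.

\begin{introthm}[cf. Theorem \ref{finite}]\label{introfin}
Let $K/\Q_p$ be a finite extension and $k_0\ge1$. Only finitely many eigenforms $f$ of weight at most $k_0$ satisfy $t_f\equiv2\pmod{p^2}$ on $G_K$.
\end{introthm}

To prove it, we place all representations of $G_K$ satisfying the congruence in one explicit affinoid, by a computation with $2\times2$ matrices. The de Rham and semistable loci of bounded weight in this affinoid are closed \cite{BC}, and Baire's theorem yields one extension of $K$ over which all of our representations become semistable.

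Theorem \ref{intromain} may seem to contradict the construction of $p$-supercuspidal CM families in \cite[Section 7.2]{Con}. However, the function $\Phi$ used there is the value of a $p$-adic Hecke character at a uniformizer. It takes unit values, so by Lemma \ref{slope} it does not give a Frobenius eigenvalue at any supercuspidal point of weight $k\ge2$. What it gives is the value at a uniformizer of a trianguline parameter over a quadratic extension of $\Q_p$. If such values replace the Frobenius eigenvalues in Definition \ref{deffam}, one obtains a notion of \emph{normalized family} (Definition \ref{defnorm}) that includes the CM examples. We prove the rigidity theorem under this reading too.

\begin{introthm}[cf. Theorem \ref{normthm}]\label{intronorm}
Let $p\ge5$. Every normalized $p$-supercuspidal (affinoid) family is a CM family, whatever its residual representation.
\end{introthm}

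This complement does need global input, which we take from a preprint of Zhang \cite{Zha}. Theorems \ref{intromain} and \ref{introfin} are independent of it and use only published results.

Several of the ingredients are known. The equality of the slopes is familiar, and can be seen in the lists of \cite{GM}. Uniform potential semistability over an affinoid is due to Berger and Colmez \cite[Th\'eor\`eme 6.3.2]{BC}. The passage from convergence of traces to convergence of representations is studied in \cite{BCKL}. Conti already shows, by way of the Hilbert eigenvariety, that the weights in a family tend to infinity \cite[Section 6]{Con}; Theorem \ref{introfin} gives a direct proof. Finally, the weight one argument behind Theorem \ref{intronorm} is that of Ghate and Vatsal \cite{GV}, as adapted to locally induced representations by Calegari and Talebizadeh Sardari \cite{CaSa}.

Section \ref{secsmall} constructs the affinoid, and Section \ref{secloc} contains the local result. Theorems \ref{intromain} and \ref{introfin} are proved in Section \ref{secpsc}. Section \ref{seccm} treats normalized families.

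\subsection*{Notations and conventions}
We fix an embedding $\ovl\Q\hookrightarrow\Qp$ and normalize the valuation by $v_p(p)=1$. We write $G_F$ for the absolute Galois group of a field $F$, and $G_{\Q,Np}$ for the largest quotient of $G_\Q$ unramified outside $Np\infty$. Representations are continuous; recall that a $\Qp$-linear representation of a profinite group is defined over a finite extension of $\Q_p$.

Eigenforms are counted up to equality of their Hecke eigensystems (otherwise the multiples of a single form would make up a family). Thus each newform accounts for finitely many eigenforms.

We take $\Frob_\ell$ to be a geometric Frobenius, and let uniformizers correspond to geometric Frobenii in class field theory. For $f$ of weight $k$ we then have $t_f(\Frob_\ell)=a_\ell(f)$, the character $\chi_\cyc^{k-1}\det\rho_f$ has finite order, and the Hodge filtration jumps at $0$ and $k-1$. The dual convention inverts Frobenius eigenvalues. This is harmless, as we only bound the absolute values of their valuations.

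\setcounter{tocdepth}{1}
\tableofcontents

\section{Representations with almost trivial trace}\label{secsmall}

Let $G$ be a profinite group, topologically generated by $g_1,\ldots,g_m$. We call a representation $\rho\colon G\to\GL_2(\Qp)$ \emph{small} if $\tr\rho(g)\in2+p^2\Zp$ for every $g\in G$.

\begin{lemma}\label{lattice}
Let $L/\Q_p$ be finite and let $\rho\colon G\to\GL_2(L)$ be small. After a change of basis, $\rho(g_j)\in1+pM_2(\cO_L)$ for every $j$.
\end{lemma}

\begin{proof}
Put $t=\tr\rho$ and $x_j=(\rho(g_j)-1)/p$. The elements
\[ \tr(x_j)=\frac{t(g_j)-2}{p},\qquad \tr(x_ix_j)=\frac{t(g_ig_j)-t(g_i)-t(g_j)+2}{p^2} \]
belong to $\cO_L$. The polarized Cayley--Hamilton identity reads
\[ x_ix_j+x_jx_i=\tr(x_i)x_j+\tr(x_j)x_i+\tr(x_ix_j)-\tr(x_i)\tr(x_j). \]
So, modulo $\cO_L$-linear combinations of shorter words, the $x_j$ anticommute and (as $p$ is odd) have square zero. By induction on the length of a word, the $\cO_L$-algebra $R$ that they generate is spanned by the $2^m$ products $x_{j_1}\cdots x_{j_s}$ with $j_1<\dots<j_s$. Hence $R\cdot\cO_L^2$ is a lattice in $L^2$, and it is stable under every $x_j$. Take a basis of this lattice.
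\end{proof}

\begin{lemma}\label{affinoid}
There are an affinoid $\Q_p$-algebra $A$ and a representation $\rho_A\colon G\to\GL_2(A)$ such that every small representation of $G$ is isomorphic to the specialization of $\rho_A$ along a homomorphism $A\to\Qp$.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_m$ be $2\times2$ matrices of indeterminates, and let $B$ be the $p$-adic completion of the polynomial ring over $\Z_p$ in their $4m$ entries. Let $\mathcal F$ be the free profinite group on $e_1,\ldots,e_m$, and map it onto $G$ by $e_j\mapsto g_j$.

For each $n$, the subring of $M_2(B/p^n)$ generated by the $pX_j$ is finite, because words of length at least $n$ vanish. The matrices $1+pX_j$ therefore generate a finite subgroup of $\GL_2(B/p^n)$. In the limit we obtain a continuous homomorphism
\[ r\colon\mathcal F\to\GL_2(B),\qquad e_j\mapsto1+pX_j. \]
Let $I\subset B$ be the ideal generated by the entries of $r(w)-1$ for $w\in\ker(\mathcal F\to G)$. Then $A=(B/I)[1/p]$ is an affinoid algebra, and $r$ induces a continuous $\rho_A\colon G\to\GL_2(A)$.

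Given a small $\rho$, write $\rho(g_j)=1+px_j$ with $x_j\in M_2(\cO_L)$, using Lemma \ref{lattice}. The evaluation map $B\to\cO_L$, $X_j\mapsto x_j$, carries $r$ to the inflation of $\rho$ to $\mathcal F$, since the two agree on the $e_j$. So it kills $I$, and it specializes $\rho_A$ to $\rho$.
\end{proof}

\section{Families of de Rham representations}\label{secloc}

Let $K$ be a finite extension of $\Q_p$. We use two general results of $p$-adic Hodge theory.

\begin{thm}\label{hodge}\mbox{ }
\begin{enumerate}
\item \textup{(\cite[Th\'eor\`eme 0.7]{Ber02})} Every de Rham representation of $G_K$ is potentially semistable.
\item \textup{(\cite[Th\'eor\`eme B]{BC}; see also \cite[Section 1.1]{Bel})} Let $A$ be an affinoid $\Q_p$-algebra, $\rho_A\colon G_K\to\GL_2(A)$ a representation and $h\in\N$. The points of $\Spm A$ at which $\rho_A$ is de Rham (respectively, semistable) with Hodge--Tate weights in $[-h,h]$ form a Zariski-closed subset.
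\end{enumerate}
\end{thm}

\begin{prop}\label{uniform}
For every $h\in\N$ there is a finite extension $K'/K$ with the following property: every small de Rham representation of $G_K$ with Hodge--Tate weights in $[-h,h]$ is semistable over $K'$.
\end{prop}

\begin{proof}
The group $G_K$ is topologically finitely generated \cite[Theorem 7.4.1]{NSW}, so Lemma \ref{affinoid} provides a pair $(A,\rho_A)$. Let $X_\dR\subset\Spm A$ be the locus where $\rho_A$ is de Rham with weights in $[-h,h]$. For a finite extension $M/K$, let $X_M\subset X_\dR$ be the locus where it is moreover semistable over $M$. By Theorem \ref{hodge} these sets are Zariski-closed, and
\[ X_\dR=\bigcup_M X_M. \]
The union is countable, since $K$ has finitely many extensions of each degree.

We claim that each irreducible component $Z$ of $X_\dR$ lies in a single $X_M$. Write $Z=\Spm C$ with $C$ a domain. By Noether normalization, $C$ is finite over a Tate subalgebra $T=\Q_p\langle T_1,\ldots,T_d\rangle$. If the claim fails, then for every $M$ the ideal of $Z\cap X_M$ in $C$ is non-zero, and so by integrality it contains a non-zero $u_M\in T$. Every point of $\Z_p^d$ lies under a point of $Z$, hence is a zero of some $u_M$. But the zero set of $u_M$ in $\Z_p^d$ is closed with empty interior. This contradicts Baire's theorem.

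As $X_\dR$ has finitely many components, we can take for $K'$ the compositum of the corresponding fields $M$.
\end{proof}

\section{Families of $p$-supercuspidal eigenforms}\label{secpsc}

\subsection{Frobenius eigenvalues}
Let $f$ be an eigenform, and let $M/\Q_p$ be a finite extension over which $\rho_f$ is semistable. Let $M_0$ be its maximal unramified subfield and $m=[M_0:\Q_p]$. The module
\[ D=(\mathbf B_\st\otimes_{\Q_p}\rho_f)^{G_M} \]
is free of rank $2$ over $M_0\otimes_{\Q_p}\Qp$, and carries a $\Qp$-linear bijective Frobenius $\varphi$. In \cite[Section 3.4]{Con} the Frobenius eigenvalues of $f$ are defined as the eigenvalues of $\varphi^m$. So that no choice matters, we allow as a \emph{Frobenius eigenvalue} of $f$ any eigenvalue of $\varphi^n$ on $D$, for any $n\ge1$ and any such $M$.

Suppose that $M/\Q_p$ is Galois. Then $\Gal(M/\Q_p)$ acts on $D$ and commutes with $\varphi$. Let an element $w$ of the Weil group $W_{\Q_p}$ that lifts the $n$-th power of the geometric Frobenius act by $w\varphi^n$. This action and the monodromy operator preserve the decomposition $D=\prod_{\tau\colon M_0\to\Qp}D_\tau$. They make each plane $D_\tau$ into a Weil--Deligne representation $\WD(f)$, whose isomorphism class depends neither on $\tau$ nor on $M$.

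We use local--global compatibility at $p$ in the following form. If $k\ge2$, then by \cite{Sai} the Frobenius semisimplification of $\WD(f)$ is the Langlands parameter of the component at $p$ of the automorphic representation of $f$. If $k=1$, then $\rho_f$ has finite image and its Artin conductor is the level of the newform attached to $f$ \cite[Th\'eor\`emes 4.1 and 4.6]{DS}. In particular:
\begin{enumerate}[label=(LG\arabic*)]
\item\label{LG1} the conductor exponent of $\WD(f)$ is the exponent of $p$ in the level of the newform attached to $f$;
\item\label{LG2} if $f$ is $p$-supercuspidal and $k\ge2$, then $W_{\Q_p}$ acts irreducibly on $\WD(f)$.
\end{enumerate}

\begin{lemma}\label{slope}
Let $f$ be $p$-supercuspidal of weight $k$. Every eigenvalue of $\varphi$ on $D$ has valuation $(k-1)/2$. Consequently, $k\le 2\lvert v_p(\lambda)\rvert+1$ for every Frobenius eigenvalue $\lambda$ of $f$.
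\end{lemma}

\begin{proof}
Enlarging $M$ only enlarges $D$, so we may assume that $M/\Q_p$ is Galois. If $k=1$, then $\rho_f$ has finite image and $\varphi$ has finite order. Let $k\ge2$. The operator $\varphi^m$ preserves each $D_\tau$ and commutes with $W_{\Q_p}$. By \ref{LG2} and Schur's lemma, it acts on $D_\tau$ by a scalar $c_\tau$. Since $\det\rho_f$ is $\chi_\cyc^{1-k}$ times a character of finite order, the determinant $c_\tau^2$ of $\varphi^m$ on $D_\tau$ is $p^{m(k-1)}$ times a root of unity. Hence $v_p(c_\tau)=m(k-1)/2$ for every $\tau$.
\end{proof}

\subsection{Eigenforms of bounded weight}

\begin{thm}\label{finite}
Let $K/\Q_p$ be a finite extension and $k_0\ge1$. There are only finitely many eigenforms $f$ of weight at most $k_0$ such that $\rho_f\vert_{G_K}$ is small.
\end{thm}

\begin{proof}
By Proposition \ref{uniform}, all of these $\rho_f$ are semistable over one finite Galois extension $M/\Q_p$. The inertia group then acts on every $\WD(f)$ through the inertia subgroup of $\Gal(M/\Q_p)$. This finite group has finitely many $2$-dimensional representations up to isomorphism, and the monodromy operator adds at most $1$ to the conductor exponent. So the conductors of the $\WD(f)$ are bounded. By \ref{LG1}, the attached newforms have bounded level. Their weight is also bounded, so they are finite in number.
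\end{proof}

\subsection{The main result}
We first record the two bounds that a family provides.

\begin{lemma}\label{bounds}
For every (affinoid) family there are an open normal subgroup $H\subset G_{\Q}$ and a constant $c$ such that, for each member $f$ with its chosen eigenvalue $\lambda$, the restriction $\rho_f\vert_H$ is small and $\lvert v_p(\lambda)\rvert\le c$.
\end{lemma}

\begin{proof}
For a family $(f_i,\varphi_i)_i$, choose $i_0$ such that $a_\ell(f_i)\equiv a_\ell(f_{i_0})\pmod{p^2}$ for all $i\ge i_0$ and $\ell\nmid Np$. By Chebotarev's theorem, $t_{f_i}\equiv t_{f_{i_0}}\pmod{p^2}$ for $i\ge i_0$. So any $H$ on which the finitely many $\rho_{f_i}$ with $i\le i_0$ are small will do. The $\varphi_i$ are non-zero and have a non-zero limit, so their valuations are bounded.

For an affinoid family, $t_U$ is continuous and $t_U(1)=2$. Hence $t_U(g)-2$ has supremum norm at most $p^{-2}$ for $g$ in some open normal subgroup $H$. The functions $\Phi$ and $\Phi^{-1}$ are bounded because $U$ is affinoid.
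\end{proof}

\begin{thm}\label{main}
In a family, $f_i$ is $p$-supercuspidal for only finitely many $i$. In an affinoid family, the points $x\in S$ for which $f_x$ is $p$-supercuspidal lie in a finite Zariski-closed subset of $U$. In particular, no (affinoid) family is $p$-supercuspidal.
\end{thm}

\begin{proof}
Take $H$ and $c$ as in Lemma \ref{bounds}, and define $K$ by $G_K=H\cap G_{\Q_p}$. By Lemma \ref{slope}, the $p$-supercuspidal members have weight at most $2c+1$. By Theorem \ref{finite}, they belong to a finite set of eigenforms.

This proves the first statement, since the $f_i$ are pairwise distinct. In the affinoid case, the points in question lie in finitely many fibers of the map from $U$ to the pseudodeformation space. These fibers are finite and Zariski-closed. As $\dim U>0$, their union cannot contain the dense set $S$.
\end{proof}

This completes the proof of Theorem \ref{intromain}, and with it that of \cite[Theorems 2 and 9.1]{Con}.

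\section{Normalized families and complex multiplication}\label{seccm}

Nothing above depends on this section, in which $p\ge5$. For a $p$-adic field $E$ and a character $\delta$ of $E^\times$, we write $\cR(\delta)$ for the associated rank one $(\varphi,\Gamma_E)$-module over the Robba ring \cite[Section 6.2]{KPX}.

\begin{defin}\label{defnorm}
A \emph{normalized eigenvalue} of an eigenform $f$ is a number $\delta_1(\varpi)$ or $\delta_2(\varpi)$, where $\varpi$ is a uniformizer of a quadratic extension $E/\Q_p$ and
\[ 0\to\cR(\delta_1)\to D_\rig(\rho_f\vert_{G_E})\to\cR(\delta_2)\to0 \]
is exact. A \emph{normalized (affinoid) family} is defined as in Definition \ref{deffam}, with normalized eigenvalues in place of admissible Frobenius eigenvalues. The field $E$, the uniformizer and the triangulation may depend on the member.
\end{defin}

If $\rho_f\vert_{G_{\Q_p}}$ is induced from a character $\chi$ of $G_E$, then $\chi(\varpi)$ is a normalized eigenvalue. So the $p$-supercuspidal CM examples of \cite[Section 7.2]{Con} are normalized affinoid families. The induced case is the only one in which the bound of Lemma \ref{slope} can fail.

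\begin{lemma}\label{dichotomy}
Let $\lambda$ be a normalized eigenvalue of a $p$-supercuspidal eigenform $f$ of weight $k\ge2$. Then either $k\le2\lvert v_p(\lambda)\rvert+1$, or $\rho_f\vert_{G_{\Q_p}}$ is induced from a quadratic extension.
\end{lemma}

\begin{proof}
Keep the notation of Definition \ref{defnorm}, and let $\sigma,\sigma'$ be the two embeddings of $E$ in $\Qp$. The character $\delta_1\delta_2$ is unitary, so $v_p(\lambda)=\pm v_p(\delta_1(\varpi))$. By \cite[Th\'eor\`eme A]{Ber08}, the saturated submodule $\cR(\delta_1)$ corresponds to a rank one subobject of $D_\pst(\rho_f\vert_{G_E})$ with the induced filtration. Thus $\delta_1=\xi\sigma^{-a}\sigma'^{-b}$, where $\xi$ is a smooth character occurring in $\WD(f)\vert_{W_E}$ and $a,b\in\{0,k-1\}$ are the jumps of that filtration. The residue degree of $E$ is $2v_p(\varpi)$, so Lemma \ref{slope} gives $v_p(\xi(\varpi))=(k-1)v_p(\varpi)$. Therefore
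\[ v_p(\delta_1(\varpi))=(k-1-a-b)\,v_p(\varpi). \]
If this number is non-zero, its absolute value is at least $(k-1)/2$. If it is zero, then $\delta_1$ is unitary and defines a character of $G_E$. This character is a subrepresentation of $\rho_f\vert_{G_E}$, because $D_\rig$ is fully faithful. By \ref{LG2}, $\rho_f\vert_{G_{\Q_p}}$ is irreducible, so it is induced from $\delta_1$ by Frobenius reciprocity.
\end{proof}

\subsection{Locally induced eigenforms}
We need two results of Zhang. They extend theorems of Allen and Calegari \cite{AC} and of Pilloni and Stroh \cite{PS}, which assume a Taylor--Wiles condition.

\begin{thm}[{\cite[Theorems 1.2.9 and 1.2.2]{Zha}}]\label{zhang}\mbox{ }
\begin{enumerate}
\item Let $\cO$ be the ring of integers of a $p$-adic field, with residue field $\F$. Let $\ovl t\colon G_{\Q,Np}\to\F$ be an odd $2$-dimensional pseudorepresentation, and $\psi\colon G_{\Q,Np}\to\cO^\times$ a de Rham lift of its determinant. Let $R$ and $R_p$ be the universal pseudodeformation rings, with determinant $\psi$, of $\ovl t$ and $\ovl t\vert_{G_{\Q_p}}$. Then $R$ is finite over $R_p$.
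\item An odd irreducible representation $G_{\Q,Np}\to\GL_2(\Qp)$ that is Hodge--Tate of weights $\{0,0\}$ at $p$ has finite image.
\end{enumerate}
\end{thm}

The proof of the next proposition follows the method of \cite{GV,CaSa}.

\begin{prop}\label{induced}
Fix a residual pseudorepresentation $\ovl t$. The non-CM eigenforms $f$ such that $t_f$ lifts $\ovl t$ and $\rho_f\vert_{G_{\Q_p}}$ is induced from a quadratic extension have bounded weight.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ is an infinite set of such forms, with pairwise distinct weights $k_f\ge2$. We freely replace $\Sigma$ with infinite subsets.

\emph{Step 1: a local parameter.} The character $\det\rho_f$ factors through
\[ \Gal(\Q(\mu_{Np^\infty})/\Q)=(\Z/Np\Z)^\times\times(1+p\Z_p). \]
Twisting $\rho_f$ by a character of the second factor, we obtain a lift $\rho'_f$ of $\ovl t$ whose determinant factors through the first. We may assume that $\psi=\det\rho'_f$ is independent of $f$, and that $\rho'_f\vert_{G_{\Q_p}}=\Ind_{G_E}^{G_{\Q_p}}\chi_f$ with $E$ independent of $f$. Then $\chi_f\vert_{\Q_p^\times}$ is a fixed character of finite order, namely $\psi\vert_{G_{\Q_p}}$ times the quadratic character of $E$.

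Let $\Gamma\cong\Z_p$ be the quotient of $E^\times/\Q_p^\times$ by its finite torsion subgroup. The non-trivial element of $\Gal(E/\Q_p)$ acts on $\Gamma$ by inversion. The surjection $G_E^{\mathrm{ab}}\to\Gamma$ splits, and its kernel contains the closure of $\Q_p^\times$ with finite index. There are thus finitely many possibilities for $\chi_f$ on this kernel, all of finite order. So we may assume that $\chi_f=\chi_0\kappa_f$, where $\chi_0$ is a fixed character of finite order and $\kappa_f$ is a character of $\Gamma$. The $\kappa_f$ are pairwise distinct, since the adjoint of $\rho'_f$ has Hodge--Tate weights $0$ and $\pm(k_f-1)$.

\emph{Step 2: a finite cover of the parameter space.} Take $\cO$ large enough. Let $\Lambda=\cO[[\Gamma]]$, with tautological character $\kappa_\Lambda$. The trace of $\Ind(\chi_0\kappa_\Lambda)$ defines a map $R_p\to\Lambda$, and $R\otimes_{R_p}\Lambda$ is finite over $\Lambda$ by Theorem \ref{zhang}(i). Each pair $(\tr\rho'_f,\kappa_f)$ is a $\Zp$-point of this ring. We may assume that all of these points factor through its quotient $A$ by one minimal prime. Let $t\colon G_{\Q,Np}\to A$ be the resulting pseudorepresentation.

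By Weierstrass preparation, a non-zero element of $\Lambda$ vanishes at only finitely many characters of $\Gamma$. Hence $\Lambda\to A$ is injective. By lying over, every character $\kappa$ of $\Gamma$ extends to a point $y_\kappa\colon A\to\Zp$. Moreover, a non-zero $a\in A$ is killed by only finitely many $y_\kappa$, because $aA\cap\Lambda\ne0$.

\emph{Step 3: points of weight one.} Let $\kappa$ have finite order, and let $\rho_\kappa$ be the semisimple representation with trace $y_\kappa\circ t$. Its determinant is $\psi$, so it is odd. The ratio of $\chi_0\kappa$ to its conjugate is $\kappa^2$ times a fixed character of finite order. For all but finitely many $\kappa$, this ratio has order greater than $5$.

For such $\kappa$, the representation $\Ind(\chi_0\kappa)$ is irreducible, hence isomorphic to $\rho_\kappa\vert_{G_{\Q_p}}$, and it has finite image. By Theorem \ref{zhang}(ii), $\rho_\kappa$ has finite image. Its image in $\PGL_2(\Qp)$ is not cyclic and contains an element of order greater than $5$, so it is dihedral. Thus $\rho_\kappa$ is induced from a quadratic field unramified outside $Np$.

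There are finitely many such fields, so one of them, say $F$, occurs for infinitely many $\kappa$. For $g\notin G_F$, the element $t(g)$ is killed by infinitely many $y_\kappa$, and so it is zero. Specializing, we find that $t_f$ vanishes outside $G_F$ for $f\in\Sigma$. Since $k_f\ge2$, the form $f$ has CM \cite[Sections 3 and 4]{Rib}, a contradiction.
\end{proof}

\subsection{Rigidity of normalized families}

\begin{thm}\label{normthm}
In a normalized family of $p$-supercuspidal eigenforms, all but finitely many members have CM. In a normalized affinoid family of $p$-supercuspidal eigenforms, all members have CM by the same imaginary quadratic field.
\end{thm}

\begin{proof}
The proof of Lemma \ref{bounds} applies unchanged, and gives $H$ and $c$. The semisimple residual representation of each member is trivial on $H$, by the theorems of Clifford and Brauer--Nesbitt. So only finitely many residual representations occur. By Lemma \ref{dichotomy}, each member either has weight at most $2c+1$ or is induced at $p$. By Proposition \ref{induced} the non-CM members have bounded weight, and by Theorem \ref{finite} they belong to a finite set of eigenforms. This proves the first statement.

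In the affinoid case, the non-CM points of $S$ therefore lie in a finite Zariski-closed set, and the CM points are dense. Their CM fields are unramified outside $Np$, hence finite in number. Since $U$ is integral, the points with CM by one such field $F$ are dense. Then $t_U$ vanishes outside $G_F$, so every member has CM by $F$.
\end{proof}

\end{document}
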